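\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\sa}{\mathfrak{a}}
\newcommand{\bg}{\widehat{\g}}
\newcommand{\bh}{\widehat{\h}}
\newcommand{\bn}{\widehat{\n}}
\newcommand{\ba}{\widehat{\sa}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BGG}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\che}{^{\vee}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[subsection]
\newtheorem*{MainTh}{Main Theorem}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}

\title[Vacuum spaces and minimal quantum reduction]
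{Vacuum spaces and the Kac-Roan-Wakimoto conjecture
for minimal $\W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of T.~Arakawa that the quantum
reduction attached to a minimal gradation of a Lie superalgebra $\g$
is exact on the affine category $\BGG$ and takes irreducible modules
to irreducible modules or to zero, at every level.
We identify the reduction of a module with a quotient of its vacuum
space for the affinization of a solvable subalgebra of $\g$.
Irreducibility then follows from the formula for a normally ordered
product. The proof uses no resolutions, no dual modules and no prior
computation of BRST cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a finite-dimensional simple Lie superalgebra carrying an
invariant bilinear form that is even, supersymmetric and
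non-degenerate. To an even nilpotent element $f\in\g$ and a level
$k\in\C$, quantum reduction attaches a vertex algebra $\W_k(\g,f)$. It
also attaches $\W_k(\g,f)$-modules $H^i(V)$, $i\in\Z$, to each module
$V$ in the category $\BGG_k$ of the affinization $\bg$. The
construction is due to B.~L.~Feigin and E.~V.~Frenkel \cite{FF} for
principal nilpotent elements of Lie algebras, and to V.~G.~Kac,
S.-S.~Roan and M.~Wakimoto \cite{KRW} in general.

We are concerned with the case in which $f=f_\theta$ is a lowest root
vector defining a minimal gradation of $\g$. The algebras
$\W_k(\g,f_\theta)$ include the Virasoro and Bershadsky-Polyakov
algebras and the $N=1,2,3,4$ superconformal algebras \cite{KRW,KW}.
It was conjectured in Ref.\ \cite{KRW} that the reduction of an
admissible irreducible module $L(\lambda)$ is irreducible or zero. For
$f=f_\theta$, T.~Arakawa \cite{A} proved the following stronger
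statement, of which we give a new proof.

\begin{MainTh}
Let $k$ be any complex number.
\begin{enumerate}
\item \textup{(Theorem \ref{Th:cohomology})}
If $V$ is an object of $\BGG_k$, then $H^i(V)=0$ for all $i\ne0$.
\item \textup{(Theorem \ref{Th:simples})}
Let $\lambda$ be a weight of level $k$. If
$\bra\lambda,\alpha_0\che\ket\in\Z_{\ge0}$, then $H^0(L(\lambda))=0$.
For all other $\lambda$, the $\W_k(\g,f_\theta)$-module
$H^0(L(\lambda))$ is the irreducible highest weight module with the
highest weight $\phi_\lambda$ given in \eqref{eq:phi}.
\end{enumerate}
\end{MainTh}

The proof in Ref.\ \cite{A} starts from the theorems of V.~G.~Kac and
M.~Wakimoto \cite{KW} on the structure of $\W_k(\g,f_\theta)$ and on
the reduction of Verma modules. Its main step is to compute the
reduction of dual Verma modules, and the singular vectors in it, by
means of a second BRST complex and several filtrations. General
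modules are then reached by dimension shifting with projective and
injective objects of truncated categories. Recent applications such as
Ref.\ \cite{Jin} rely on that paper, and we know of no other proof in
the same generality. The categorical methods of S.~Raskin and
G.~Dhillon \cite{R,DR} were developed for principal $\W$-algebras of
Lie algebras.

Our proof needs none of these steps. Let $x$ be the element defining
the gradation, let $e$ span $\g_1$, and put
\[
 \sa=\C x\oplus\g_{1/2}\oplus\C e,\qquad E=e\otimes t^{-1}.
\]
Give $\g_j\otimes t^n$ the degree $j+n$, and let $\ba_+$ and $\ba_-$
be the parts of $\sa[t,t^{-1}]$ of positive and negative degree. The
\emph{vacuum space} $\Omega(V)$ consists of the vectors of $V$ killed
by $\ba_+$. Up to terms of lower order, $\ba_-\oplus\C E\oplus\ba_+$
is a Heisenberg superalgebra with center $\C E$. Hence, once $E$ is
inverted, every module is freely generated over $\ba_-$ by its vacuum
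space. Inverting $E$ does not change the cohomology, and the
Poincar\'e lemma gives part (1) together with the formula
\begin{equation}\label{eq:intro}
 H^0(V)\cong\Omega(V)/(E+1)\Omega(V).
\end{equation}
For part (2) we apply the same decomposition to the affine vertex
algebra. Its vacuum space maps to the $\W$-algebra, and the remaining
generators only multiply the relevant matrix coefficients by scalar
functions. It follows that a weight vector of $\Omega(V)$ which
generates $V$ also generates $H^0(V)$. The argument is the same for
all $\g$ and $k$, and it does not require finite-dimensional weight
spaces.

\smallskip

Several of the ideas have earlier sources. The grading, the special
role of $E$, and the $\mathfrak{sl}_2$ criterion for
$H^0(L(\lambda))\ne0$ are taken from Ref.\ \cite{A}. For a simple Lie
algebra, the splitting of $U(\g)$ localized at a long root vector goes
back to A.~Joseph \cite{J}, and A.~Premet \cite[\S1.5]{P} expressed it
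through the minimal finite $\W$-algebra. Its affine counterpart is the
inverse reduction of A.~M.~Semikhatov \cite{S} and D.~Adamovi\'c
\cite{Ad}; see Ref.\ \cite{BN} for an approach by localization in type
$A$. The closest results to \eqref{eq:intro} known to us are those of
Refs.\ \cite{ACGY,FFR}, which compute the reduction of
$\widehat{\mathfrak{sl}}_2$-modules obtained by inverse reduction.
Localization is used in Ref.\ \cite{ADS} to prove vanishing and
simplicity for a different class of BRST reductions. Proposition
\ref{Pro:free} is modeled on the algebraic Stone-von Neumann theorem
\cite[Theorem 1.7.3]{FLM}, and vacuum spaces were used in this way for
Heisenberg subalgebras by J.~Lepowsky and R.~L.~Wilson \cite{LW}. The
filtration in Section \ref{sec:cohomology} is of the kind used for the
no-ghost theorem by I.~B.~Frenkel, H.~Garland and G.~J.~Zuckerman
\cite{FGZ}. None of the results mentioned in this paragraph is assumed
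below.

\smallskip

Sections \ref{sec:prelim} and \ref{sec:BRST} fix the notation and
state the standard facts that we use. Section \ref{sec:vacuum}
establishes the decomposition of a module over its vacuum space.
Parts (1) and (2) of the Main Theorem are proved in Sections
\ref{sec:cohomology} and \ref{sec:irreducible}, respectively. The
Appendix deals with a convention peculiar to $A(1,1)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{}
All modules and submodules are $\Z/2\Z$-graded, $p$ denotes parity,
and brackets, derivations and tensor products obey the sign rule.
Let $(\,|\,)$ be the invariant form of $\g$. We fix a \emph{minimal
gradation}, that is, an eigenspace decomposition
\[
 \g=\g_{-1}\oplus\g_{-1/2}\oplus\g_0\oplus\g_{1/2}\oplus\g_1,
 \qquad \g_{-1}=\C f,\quad \g_1=\C e,
\]
for $\ad x$, where the even elements $e,x,f$ span a copy of
$\mathfrak{sl}_2$. Choose a triangular decomposition
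$\g=\n_-\oplus\h\oplus\n_+$ with $x\in\h$ and
$\n_+=\n_{0,+}\oplus\g_{1/2}\oplus\g_1$, where
$\n_{0,+}\subset\g_0$. Then $e$ is a root vector for the highest root
$\theta$, and $f=f_\theta$. We scale the form and $e$ so that
$(\theta|\theta)=2$ and $(f|e)=1$. Thus $[e,f]=2x$ and
$(x|x)=\frac12$.

For $u,v\in\g_{1/2}$ we have $[u,v]=\bra u|v\ket e$, where
$\bra u|v\ket=([f,u]|v)$. This form is non-degenerate, because
$\ad f:\g_{1/2}\to\g_{-1/2}$ is bijective. Let
$\{u_\alpha\}_{\alpha\in A}$ and $\{u^\alpha\}_{\alpha\in A}$ be bases
of $\g_{1/2}$, homogeneous for the parity, with
$\bra u_\alpha|u^\beta\ket=\delta_{\alpha,\beta}$. Put $u_\theta=e$,
$A^+=A\sqcup\{\theta\}$ and $p(\alpha)=p(u_\alpha)$.

\subsection{}
Let $\bg=\g[t,t^{-1}]\oplus\C K\oplus\C\D$, where $K$ is central and,
with $u(n)=u\otimes t^n$,
\[
 [u(m),v(n)]=[u,v](m+n)+m\delta_{m+n,0}(u|v)K,\qquad
 [\D,u(n)]=nu(n).
\]
We identify $u\in\g$ with $u(0)$. Put $\bh=\h\oplus\C K\oplus\C\D$ and
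$\bn_+=\n_+\oplus t\g[t]$. The category $\BGG_k$ consists of the
$\bg$-modules of level $k$ that are sums of finite-dimensional
$\bh$-weight spaces and whose weights all lie below members of some
finite set. The irreducible module with highest weight
$\lambda\in\bh^*$ is written $L(\lambda)$, and $v_\lambda$ is its
highest weight vector. Set
\[
 E=e(-1),\qquad \alpha_0\che=[f(1),E]=K-2x .
\]

\subsection{}\label{sub:degree}
The word \emph{degree}, used alone, refers to the eigenvalue of
$x+\D$. Thus $\deg u(n)=j+n$ for $u\in\g_j$, and $\deg E=0$. Note that
$\bn_+$ is spanned by $\n_{0,+}$ and $f(1)$, which have degree $0$,
together with all elements of positive degree.

Let $\cP_k$ be the category of $\bg$-modules of level $k$ on which $x$
and $\D$ act semisimply and whose degrees have real parts bounded
above. It contains $\BGG_k$. For $V\in\cP_k$,
\begin{equation}\label{eq:injective}
 E+1\text{ is injective on $V$, and $(E+1)V$ contains no
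 eigenvector of $x$.}
\end{equation}
Indeed, $E$ raises the eigenvalue of $x$ by $1$, so $v$ and $(E+1)v$
have the same lowest $x$-component. This proves injectivity. The
second assertion is meant for eigenvectors $w$ with $E^nw\ne0$ for all
$n$, and will be used only for these: if $(E+1)v=w$, then comparing
components shows that $v$ has the infinitely many non-zero components
$(-E)^nw$, which is impossible.

\subsection{}
Let $V_k(\g)$ be the universal affine vertex algebra of level $k$,
with vacuum vector $|0\ket$ killed by $\g[t]$ and $\D$. It lies in
$\cP_k$, and every $V\in\cP_k$ is a $V_k(\g)$-module with
$Y(b(-1)|0\ket,z)=b(z)=\sum_n b(n)z^{-n-1}$ for $b\in\g$. We use two
standard identities (see Refs.\ \cite{K,LL}). First, for $b\in\g$,
$a\in V_k(\g)$ and $m\ge0$,
\begin{equation}\label{eq:normal}
\begin{aligned}
 Y(b(-m-1)a,z)={}&\sum_{n<0}\tbinom{-n-1}{m}z^{-n-m-1}\,b(n)Y(a,z)\\
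 &+(-1)^{p(a)p(b)}\sum_{n\ge0}\tbinom{-n-1}{m}z^{-n-m-1}\,Y(a,z)b(n).
\end{aligned}
\end{equation}
Second, for $a,a'\in V_k(\g)$ and $v\in V$ there is $l\ge0$ such that
\begin{equation}\label{eq:assoc}
 (z+w)^lY(a,z+w)Y(a',w)v=(z+w)^lY(Y(a,z)a',w)v ,
\end{equation}
where powers of $z+w$ are expanded in non-negative powers of $w$.

\section{The BRST complex and its localization}\label{sec:BRST}

Subsections \ref{sub:ghosts}--\ref{sub:hw} recall the definitions of
Refs.\ \cite{KRW,KW}, in notation close to that of Ref.\ \cite{A}.

\subsection{}\label{sub:ghosts}
The neutral superfermions $\Phi_u(n)$, $n\in\Z$, depend linearly on
$u\in\g_{1/2}$ and have the parity of $u$. The charged superfermions
$\psi_\alpha(n)$ and $\psi^\alpha(n)$, $\alpha\in A^+$, have parity
opposite to $p(\alpha)$. The relations are
\[
 [\Phi_u(m),\Phi_v(n)]=\bra u|v\ket\delta_{m+n,-1},\qquad
 [\psi_\alpha(m),\psi^\beta(n)]=\delta_{\alpha,\beta}\delta_{m+n,0},
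\]
and all other pairs supercommute. Write $\Phi_\alpha=\Phi_{u_\alpha}$
and $\Phi^\alpha=\Phi_{u^\alpha}$ for $\alpha\in A$, and let
$\Phi_\theta(n)$ be the scalar $\delta_{n,-1}$.

The Fock module $\F$ is the free supercommutative algebra, with unit
$\vac$, on
\[
 \Phi_\alpha(n)\quad(\alpha\in A),\qquad
 \psi_\alpha(n),\ \psi^\alpha(n+1)\quad(\alpha\in A^+),
 \qquad n\le-1 .
\]
These modes act by multiplication and the remaining superfermions act
by derivations. The \emph{cohomological degree} is $1$ for
$\psi^\alpha(n)$, $-1$ for $\psi_\alpha(n)$ and $0$ for $\Phi_u(n)$.
We extend the degree of Subsection \ref{sub:degree} to $\F$ by
\[
 \deg\Phi_u(n)=n+\tfrac12,\qquad \deg\psi_\alpha(n)=n+j,\qquad
 \deg\psi^\alpha(n)=n-j\qquad(u_\alpha\in\g_j).
\]

\subsection{}
For $V\in\cP_k$, let $H^\bullet(V)$ be the cohomology of
$C(V)=V\otimes\F$ with respect to the differential
\begin{equation}\label{eq:d}
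\begin{aligned}
 d={}&\sum_{\alpha\in A^+}\sum_{n\in\Z}(-1)^{p(\alpha)}
 \bigl(u_\alpha(n)+\Phi_\alpha(n)\bigr)\psi^\alpha(-n)\\
 &-\frac12\sum_{\alpha,\beta\in A}\ \sum_{l+m+n=0}
 \bra u_\alpha|u_\beta\ket\,\psi^\alpha(l)\psi^\beta(m)\psi_\theta(n).
\end{aligned}
\end{equation}
It raises the cohomological degree by one and preserves the degree.

The complex $C(V_k(\g))$ is the tensor product of the vertex algebras
$V_k(\g)$ and $\F$. It acts on $C(V)$, and $[d,Y(c,z)]=Y(dc,z)$. Hence
\[
 \W=\W_k(\g,f_\theta)=H^0(V_k(\g))
\]
is a vertex algebra acting on each $H^i(V)$. If $c\in\W$ is
homogeneous, its mode $c_{(n)}$ has degree $\deg c+n+1$.

\subsection{}\label{sub:hw}
This subsection serves only to name the module that appears in part
(2) of the Main Theorem. Let $\g_0^f$ and $\h^f$ be the centralizers
of $f$ in $\g_0$ and $\h$, and let $h\che$ be the dual Coxeter number.
The algebra $\W$ contains fields
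$W^{(u)}(z)=\sum_nW^{(u)}(n)z^{-n-1}$, $u\in\g_0^f$, and
$S(z)=\sum_nS(n)z^{-n-2}$, with representatives of the form
\begin{equation}\label{eq:fields}
\begin{aligned}
 W^{(u)}(z)&=u(z)\otimes1+1\otimes Y(c_u,z),\\
 S(z)&=\bigl(S^{\g}(z)+2(k+h\che)\partial_zx(z)\bigr)\otimes1
 +1\otimes Y(c_S,z)
\end{aligned}
\end{equation}
for certain $c_u,c_S\in\F$ (Section 2 of Ref.\ \cite{KRW}). Here
$S^{\g}(z)$ is the Sugawara field without its factor $1/2(k+h\che)$.
Its zero mode acts on $v_\lambda$ by
$(\bar\lambda|\bar\lambda+2\bar\rho)$, where
$\bar\lambda=\lambda|_\h$ and $\bar\rho$ is the Weyl vector of $\g$.
For $k\ne-h\che$, the Virasoro field of $\W$ is $S(z)/2(k+h\che)$.

Let $\phi=(\nu,s)\in(\h^f)^*\times\C$. A graded $\W$-module is a
\emph{highest weight module} with highest weight $\phi$ if it is
generated by a non-zero homogeneous vector $v$ that is killed by all
modes of positive degree and satisfies
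\[
 W^{(u)}(0)v=0\quad(u\in\n_{0,+}),\qquad
 W^{(h)}(0)v=\nu(h)v\quad(h\in\h^f),\qquad S(0)v=sv .
\]
Such a module is a graded quotient of the Verma module with highest
weight $\phi$, and $\bL(\phi)$ denotes the quotient of the Verma
module by its largest proper graded submodule (see Section 6 of
Ref.\ \cite{KW} and Section 6 of Ref.\ \cite{A}). So an irreducible
highest weight module with highest weight $\phi$ is isomorphic to
$\bL(\phi)$. The highest weight corresponding to $\lambda$ is
\begin{equation}\label{eq:phi}
 \phi_\lambda=\bigl(\lambda|_{\h^f},\
 (\bar\lambda|\bar\lambda+2\bar\rho)-2(k+h\che)\lambda(x)\bigr).
\end{equation}

\subsection{}
For a $\C[E]$-module $M$, put $M_E=\C[E,E^{-1}]\otimes_{\C[E]}M$.
Since $E$ is even and $\ad E$ is locally nilpotent on $U(\bg)$, the
powers of $E$ form an Ore set (cf.\ Lemma 4.2 of Ref.\ \cite{M}). So
for $V\in\cP_k$ the space $V_E$ is a $\bg$-module and $V\to V_E$ is a
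homomorphism. As $E$ is a weight vector of degree $0$, we have
$V_E\in\cP_k$.

\begin{Lem}\label{Lem:localize}
For $V\in\cP_k$, the map $H^\bullet(V)\to H^\bullet(V_E)$ is
bijective.
\end{Lem}

\begin{proof}
By \eqref{eq:d}, $[d,E]=0$ and $[d,\psi_\theta(-1)]=E+1$. So $C(V)$ is
a complex of $\C[E]$-modules, and $E$ acts on its cohomology as $-1$.
Localization is exact, and therefore
$H^\bullet(V_E)=H^\bullet(V)_E=H^\bullet(V)$.
\end{proof}

\section{The vacuum space}\label{sec:vacuum}

\subsection{}
Let $\sa=\C x\oplus\g_{1/2}\oplus\C e$ and
$\ba=\sa[t,t^{-1}]\oplus\C K$. With $u,v\in\g_{1/2}$, the non-zero
brackets of $\ba$ are
\begin{equation}\label{eq:brackets}
\begin{aligned}
 {[x(m),x(n)]}&=\tfrac m2\delta_{m+n,0}K,&
 [x(m),u(n)]&=\tfrac12u(m+n),\\
 [x(m),e(n)]&=e(m+n),&
 [u(m),v(n)]&=\bra u|v\ket e(m+n).
\end{aligned}
\end{equation}
Write $\ba=\ba_-\oplus\ba_0\oplus\ba_+$ according to the sign of the
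degree. Then $\ba_0$ is spanned by $x$, $E$ and $K$, while
\begin{align*}
 \ba_+&\text{ is spanned by } x(n+1),\ u(n),\ e(n)
 &&(n\ge0,\ u\in\g_{1/2}),\\
 \ba_-&\text{ is spanned by } x(n),\ u(n),\ e(n-1)
 &&(n\le-1,\ u\in\g_{1/2}).
\end{align*}
For $b\in\ba_\pm$, the element $[b,E]$ lies in $\ba_\pm$ and commutes
with $E$. Hence
\begin{equation}\label{eq:bE}
 bE^n=E^nb+nE^{n-1}[b,E]
\end{equation}
for $n\ge1$, and for all $n\in\Z$ when $E$ is invertible.

The \emph{vacuum space} of $V\in\cP_k$ is
\[
 \Omega(V)=\{v\in V\mid\ba_+v=0\}.
\]
It is stable under $\ba_0$ and $\D$.

\begin{Lem}\label{Lem:vacuum}
Let $V\in\cP_k$.
\begin{enumerate}
\item $\Omega(V_E)=\Omega(V)_E$.
\item If $\omega\in\Omega(V)$, then $d(\omega\otimes\vac)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By \eqref{eq:bE}, $\Omega(V_E)$ is stable under $E^{\pm1}$, so it
contains $\Omega(V)_E$. Conversely, suppose that $v\in V$ has image in
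$\Omega(V_E)$. The space $\ba_+v$ is finite-dimensional, because
degrees are bounded above, and it vanishes in $V_E$. So it is killed
by some $E^{n-1}$, and $E^nv\in\Omega(V)$ by \eqref{eq:bE}.

(2) In the first sum of \eqref{eq:d}, the factor $\psi^\alpha(-n)$
kills $\omega\otimes\vac$ if $n<0$, and the other factor does so if
$n\ge0$. In the second sum the three factors supercommute, and one of
them kills $\vac$, since $l,m\le0$ forces $n\ge0$.
\end{proof}

We write $[\omega]\in H^0(V)$ for the class of $\omega\otimes\vac$.

\subsection{}\label{sub:order}
Fix $V\in\cP_k$ and put $\Omega=\Omega(V)$. Enumerate the basis
elements $x(n)$, $u_\alpha(n)$ ($\alpha\in A$), $e(n)$ of $\ba_-$ as
$y_1,y_2,\dots$. The ordered PBW monomials $y_I$ identify $U(\ba_-)$,
as a vector space, with the free supercommutative algebra $R$ on the
$y_i$. Thus
\[
 P=U(\ba)\otimes_{U(\ba_0\oplus\ba_+)}\Omega=R\otimes\Omega .
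\]
If $R_j$ is the part of $R$ of degree $j$, an element of $\ba$ of
degree $i$ maps $R_j\otimes\Omega$ into $R_{i+j}\otimes\Omega$.

For $b\in\ba_+$ and $y\in\ba_-$, let $\kappa(b,y)$ be the coefficient
of $E$ in $[b,y]$. By \eqref{eq:brackets}, its only non-zero values on
the spanning elements above are
\begin{equation}\label{eq:kappa}
\begin{gathered}
 \kappa(x(n),e(-n-1))=1,\qquad \kappa(e(n),x(-n-1))=-1,\\
 \kappa(u(n),v(-n-1))=\bra u|v\ket .
\end{gathered}
\end{equation}
So $\kappa$ pairs the components of $\ba_+$ and $\ba_-$ of opposite
degrees perfectly. Let $\partial_b$ be the derivation of $R$ with
$\partial_by_i=\kappa(b,y_i)$.

Define the \emph{order} of the spanning elements of $\ba_\pm$ by
\[
 \ord x(n)=1,\qquad \ord u(n)=0\quad(u\in\g_{1/2}),\qquad
 \ord e(n)=-1,
\]
and put $\ord E=\ord K=0$. The order defines a second grading of $R$,
and hence of $P$, with $\Omega$ placed in order $0$. For
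$b\in\ba_\pm$ define an operator $\bar b$ on $P$ by
\[
 \bar b=(\text{multiplication by $b$ in $R$})\otimes1\quad(b\in\ba_-),
 \qquad \bar b=\partial_b\otimes E\quad(b\in\ba_+).
\]
If $b$ has order $r$, then $\bar b$ shifts the order by exactly $r$.

\begin{Lem}\label{Lem:leading}
If $b\in\ba_\pm$ has order $r$, then $b$ acts on $P$ as $\bar b$ plus
terms that shift the order by at most $r-1$. The element $E$ acts as
$1\otimes E$ plus terms that shift the order by at most $-2$.
\end{Lem}

\begin{proof}
Call \emph{letters} the elements to which an order has been assigned,
and let the order of a word be the sum of the orders of its letters.
By \eqref{eq:brackets}, the bracket of two letters is a multiple of a
letter. The order of that letter is strictly smaller than the sum of
the two orders, with one exception: in the brackets
$[b,y]=\kappa(b,y)E$ of the pairs in \eqref{eq:kappa}, both sides have
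order $0$.

Now rearrange a word so that the letters of $\ba_-$ come first, in PBW
form, followed by $E$ and $K$, and then by the letters of $\ba_+$.
This never increases the order. Modulo words of smaller order, the
result is the same as if the brackets $[b,y]=\kappa(b,y)E$ were the
only non-zero ones. Applying this to $by_I$ gives the first assertion.

Finally, $[E,y_I]$ is a sum of words obtained from $y_I$ by replacing
one letter $x(n)$ by $-e(n-1)$. These words have order $\ord y_I-2$,
which gives the second assertion.
\end{proof}

\subsection{}
The following proposition is the basis of both parts of the Main
Theorem.

\begin{Pro}\label{Pro:free}
Let $V\in\cP_k$, and suppose that $E$ is bijective on $V$. Then the
natural homomorphism of $\ba$-modules $P\to V$ is bijective.
\end{Pro}

\begin{proof}
By Lemma \ref{Lem:vacuum} (1), $E$ is bijective on $\Omega$. Let
$\{y_i^*\}$ be the basis of $\ba_+$ with
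$\kappa(y_i^*,y_j)=\delta_{i,j}$, and let $y_I^*$ be its ordered PBW
monomials. The degree and the order of $y_I^*$ are opposite to those
of $y_I$. For $n\in\frac12\Z_{\ge0}$, let $\mathcal I_n$ be the finite
set of $I$ with $\deg y_I=-n$.

Let $I\in\mathcal I_n$ and $J\in\mathcal I_m$. The operator
$y_I^*y_J$ kills $\Omega\subset P$ if $m<n$, and restricts to an
endomorphism $G_{IJ}$ of $\Omega$ if $m=n$. In the latter case Lemma
\ref{Lem:leading} gives
\[
 G_{IJ}=\begin{cases}
 0&(\ord y_J<\ord y_I),\\
 \delta_{I,J}\,c_IE^{|I|}&(\ord y_J=\ord y_I),
 \end{cases}
\]
where $|I|$ is the length of $y_I$ and $c_I\ne0$ is, up to sign, a
product of factorials. So the matrix $G_n=(G_{IJ})$ is triangular with
invertible diagonal entries. It therefore acts bijectively on
$\Omega^{\mathcal I_n}$.

Suppose that $\sum_Jy_J\omega_J=0$ in $V$, with $\omega_J\in\Omega$
not all zero. Let $n$ be maximal such that $\omega_J\ne0$ for some
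$J\in\mathcal I_n$. Applying the $y_I^*$ with $I\in\mathcal I_n$, we
find that $G_n$ kills $(\omega_J)_{J\in\mathcal I_n}$. This
contradiction proves injectivity.

For $0\ne v\in V$, let $n=n(v)$ be maximal such that $y_I^*v\ne0$ for
some $I\in\mathcal I_n$. It exists because degrees are bounded above.
By the PBW theorem, every element of $U(\ba_+)$ of degree greater than
$n$ kills $v$. Hence $y_I^*v\in\Omega$ for $I\in\mathcal I_n$. Choose
$\omega_J\in\Omega$, $J\in\mathcal I_n$, such that
$\sum_JG_{IJ}\omega_J=y_I^*v$ for all $I\in\mathcal I_n$. Then
$v'=v-\sum_Jy_J\omega_J$ is zero or satisfies $n(v')<n$. Surjectivity
follows by induction on $n(v)$.
\end{proof}

\begin{Co}\label{Co:torsion}
Let $V\in\cP_k$ and $v\in V$. Then $E^nv\in U(\ba_-)\Omega(V)$ for
some $n\ge0$.
\end{Co}

\begin{proof}
The space $V'=U(\ba_-)\Omega(V)$ is stable under $E$. The subspace
$V'_E\subset V_E$ is stable under $\ba_-$ by \eqref{eq:bE}, and it
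contains $\Omega(V_E)$ by Lemma \ref{Lem:vacuum} (1). Proposition
\ref{Pro:free} gives $V'_E=V_E$, that is, $(V/V')_E=0$.
\end{proof}

\section{The computation of $H^\bullet(V)$}\label{sec:cohomology}

\subsection{}
The first assertion below contains part (1) of the Main Theorem.

\begin{Th}\label{Th:cohomology}
Let $k\in\C$ and $V\in\cP_k$.
\begin{enumerate}
\item $H^i(V)=0$ for $i\ne0$.
\item The map $\omega\mapsto[\omega]$ induces an isomorphism of graded
spaces
\[
 \Omega(V)/(E+1)\Omega(V)\cong H^0(V).
\]
\item There is a surjective linear map $\pi:V\to H^0(V)$ that vanishes
on $\ba_-V+(E+1)V$ and sends $v$ to the class of $v\otimes\vac$
whenever $v\otimes\vac$ is a cocycle.
\end{enumerate}
\end{Th}

\begin{proof}
By Lemmas \ref{Lem:localize} and \ref{Lem:vacuum}, neither
$H^\bullet(V)$ nor $\Omega(V)/(E+1)\Omega(V)$ changes when $V$ is
replaced by $V_E$. A map $\pi$ for $V_E$ gives one for $V$ by
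composition, and its surjectivity follows from (2). So we may assume
that $E$ is bijective on $V$. By Proposition \ref{Pro:free},
\[
 C(V)=B\otimes\Omega,\qquad\text{where } B=R\otimes\F .
\]
Here $B$ is a free supercommutative algebra with finitely many
generators in each degree. All of them have negative degree, except
for the odd generator $\psi_\theta(-1)$, which has degree $0$. So the
part $B_j$ of degree $j$ is finite-dimensional. Since $d$ is an
expression of degree $0$ in elements of $\ba$ and superfermions,
$C(V)$ is the direct sum of the subcomplexes $C_j=B_j\otimes\Omega$,
$j\le0$.

The complex $C_0$ has two terms, in cohomological degrees $-1$ and
$0$:
\[
 \psi_\theta(-1)\otimes\Omega\xrightarrow{\ E+1\ }\Omega .
\]
By \eqref{eq:injective}, its cohomology is
$\bar\Omega=\Omega/(E+1)\Omega$, placed in cohomological degree $0$.
For (1) and (2), it remains to show that $C_j$ is acyclic when $j<0$.

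Extend the order to $B$ by putting $\ord\psi_\alpha(n)=1$ and
$\ord\psi^\alpha(n)=-1$ for $\alpha\in A$, and by giving order $0$ to
$\psi_\theta(n)$, $\psi^\theta(n)$ and $\Phi_u(n)$. By Lemma
\ref{Lem:leading} and \eqref{eq:d}, we have $d=d_0+d_1+d_2+\cdots$,
where $d_r$ lowers the order by $r$ and
\begin{gather*}
 d_0=\frac{\partial}{\partial\psi_\theta(-1)}\otimes(E+1),\\
 d_1=\sum_{(\alpha,n)\ne(\theta,-1)}(-1)^{p(\alpha)}
 T_\alpha(n)\psi^\alpha(-n),\qquad
 T_\alpha(n)=\overline{u_\alpha(n)}+\Phi_\alpha(n).
\end{gather*}
Indeed, the cubic term of $d$ and the difference between $E$ and
$1\otimes E$ lower the order by at least $2$.

The order thus defines a finite filtration of each complex $C_j$.
Consider the associated spectral sequences. Since $E+1$ is injective,
the sum of their first pages is
\[
 H(B\otimes\Omega,d_0)=B'\otimes\bar\Omega,
\]
where $B'\subset B$ is generated by all the generators other than
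$\psi_\theta(-1)$. The differential on this page is
$\bar d\otimes1$, where $\bar d$ is obtained from $d_1$ by
substituting $-1$ for $E$. We make this substitution in the
$T_\alpha(n)$ from now on.

For $n\le-1$, the operator $T_\alpha(n)$ is multiplication by
$\tau_\alpha(n)=u_\alpha(n)+\Phi_\alpha(n)$. In particular
$\tau_\theta(n)=e(n)$ for $n\le-2$. For $\alpha\in A$, replace the
generators $u_\alpha(n),\Phi_\alpha(n)$ of $B'$ by
$\tau_\alpha(n),\Phi^\alpha(n)$. In these variables,
\eqref{eq:kappa} gives
\[
 T_\theta(n)=\frac{\partial}{\partial x(-n-1)},\qquad
 T_\alpha(n)=\frac{\partial}{\partial\Phi^\alpha(-n-1)}
 \qquad(\alpha\in A,\ n\ge0).
\]
For the second formula, note that the derivation $T_\alpha(n)$ sends
$\tau_\beta(-n-1)$ to
$-\bra u_\alpha|u_\beta\ket+\bra u_\alpha|u_\beta\ket=0$, and sends
$\Phi^\beta(-n-1)$ to $\delta_{\alpha,\beta}$.

Each term of $\bar d$ is now a generator times a partial derivative.
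So $\bar d$ is the odd derivation of $B'$ given by
\begin{align*}
 x(n)&\mapsto\psi^\theta(n+1),&
 \Phi^\alpha(n)&\mapsto\pm\psi^\alpha(n+1),\\
 \psi_\theta(n-1)&\mapsto e(n-1),&
 \psi_\alpha(n)&\mapsto\pm\tau_\alpha(n)
 \qquad\qquad(\alpha\in A,\ n\le-1),
\end{align*}
and by zero on the generators to the right of the arrows. Every
generator of $B'$ occurs exactly once in this list. Let $\eta$ be the
odd derivation that reverses the arrows and kills the generators to
their left. The derivation $[\bar d,\eta]$ fixes every generator, so
it multiplies each monomial by its length. Hence
$H(B',\bar d)=\C\cdot1$. The second page therefore vanishes for $j<0$,
and $C_j$ is acyclic. This proves (1) and (2).

For (3), note that $V=\Omega\oplus\ba_-V$ and that both summands are
stable under $E$. Define $\pi(\omega+v')=[\omega]$ for
$\omega\in\Omega$ and $v'\in\ba_-V$. This map vanishes on
$\ba_-V+(E+1)V$. If $(\omega+v')\otimes\vac$ is a cocycle, then
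$v'\otimes\vac$ is a cocycle of the acyclic complex
$\bigoplus_{j<0}C_j$. So $(\omega+v')\otimes\vac$ has class
$[\omega]$.
\end{proof}

The long exact cohomology sequence now gives the following.

\begin{Co}
The functor $H^0$ is exact on $\cP_k$, and in particular on $\BGG_k$.
\end{Co}

\section{Irreducible representations}\label{sec:irreducible}

\subsection{}
We first show that reduction preserves generators.

\begin{Pro}\label{Pro:cyclic}
Let $V\in\cP_k$ be generated by a vector $\omega\in\Omega(V)$ that is
an eigenvector of $x$ and of $\D$. Then $[\omega]$ generates the
$\W$-module $H^0(V)$.
\end{Pro}

\begin{proof}
Let $Q$ be the quotient of $H^0(V)$ by the submodule generated by
$[\omega]$, and let $\varphi:V\to Q$ be the surjection induced by the
map $\pi$ of Theorem \ref{Th:cohomology}. We must show that
$\varphi=0$. For $a\in V_k(\g)$ put
\[
 \Gamma(a)=\varphi\bigl(Y(a,z)\omega\bigr)\in Q((z)).
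\]

Suppose first that $a\in\Omega(V_k(\g))$. Then $a\otimes\vac$ is a
cocycle, with class $[a]\in\W$. The coefficients of
$Y(a,z)\omega\otimes\vac=Y(a\otimes\vac,z)(\omega\otimes\vac)$ are
cocycles, so $\pi(Y(a,z)\omega)=Y([a],z)[\omega]$. Hence
$\Gamma(a)=0$.

Next let $a$ be arbitrary, and apply \eqref{eq:normal} with
$b=x$, $b=e$ or $b=u\in\g_{1/2}$. The modes $b(n)$ with $n<0$ lie in
$\ba_-$, and so satisfy $\varphi\circ b(n)=0$, except for $E$, which
satisfies $\varphi\circ E=-\varphi$. The modes $b(n)$ with $n\ge0$
kill $\omega$, except for $x(0)$, which multiplies it by a scalar $s$.
Thus, for $m\ge0$,
\begin{align*}
 \Gamma(x(-m-1)a)&=(-1)^ms\,z^{-m-1}\,\Gamma(a),\\
 \Gamma(u(-m-1)a)&=0,\\
 \Gamma(e(-m-1)a)&=-\delta_{m,0}\,\Gamma(a).
\end{align*}
So $\ker\Gamma$ is stable under $\ba_-$, and hence contains
$U(\ba_-)\Omega(V_k(\g))$. Moreover $\Gamma(E^na)=(-1)^n\Gamma(a)$.
Corollary \ref{Co:torsion}, applied to $V_k(\g)$, now shows that
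$\Gamma=0$.

The rest is a standard argument (cf.\ Proposition 4.5.6 of
Ref.\ \cite{LL}). Let $V'$ be the space of $v\in V$ such that
$\varphi(Y(a,z)v)=0$ for all $a\in V_k(\g)$. We have just shown that
$\omega\in V'$. For $v\in V'$ and $a,a'\in V_k(\g)$, identity
\eqref{eq:assoc} gives
\[
 (z+w)^l\exp(w\partial_z)\,\varphi\bigl(Y(a,z)Y(a',w)v\bigr)=0 .
\]
The powers of $w$ in $\varphi(Y(a,z)Y(a',w)v)$ are bounded below.
Considering the lowest one, we see that this series is zero. So $V'$
is stable under $\g[t,t^{-1}]$. Since $\omega$ generates $V$ and is an
eigenvector of $\D$, we get $V'=V$. Taking $a=|0\ket$ gives
$\varphi=0$.
\end{proof}

\subsection{Main results}

\begin{Th}\label{Th:irreducible}
Let $k\in\C$, and let $V\in\cP_k$ be irreducible. Then the $\W$-module
$H^0(V)$ is irreducible or zero.
\end{Th}

\begin{proof}
As $V$ is irreducible, the eigenvalues of $\D$ on $V$ are congruent
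modulo $\Z$, and the degrees of $V$ lie in $j_0-\frac12\Z_{\ge0}$ for
some $j_0\in\C$. By Theorem \ref{Th:cohomology} (2), so do the degrees
of $H^0(V)$.

Let $c\in H^0(V)$ be non-zero and homogeneous for the degree and the
parity. By the same theorem, $c=[\omega]$ for a homogeneous
$\omega\in\Omega(V)$. The eigenvalues of $x$ occurring in $\omega$ are
congruent modulo $\Z$. So $\omega$ is a finite sum
$\sum_{i\ge0}\omega_i$, where $\omega_i\in\Omega(V)$ has the degree of
$\omega$ and $x\omega_i=(s-i)\omega_i$ for a fixed $s\in\C$. The
vector $\sum_i(-E)^i\omega_i\in\Omega(V)$ also has class $c$, and it
is an eigenvector of $x$ and $\D$. Being non-zero, it generates $V$.
By Proposition \ref{Pro:cyclic}, $c$ generates $H^0(V)$.

Now let $N$ be a non-zero submodule of $H^0(V)$. (At the critical
level, $N$ is not known in advance to be graded by the degree.) Choose
$c+c'\in N$, with $c$ as above and $c'$ a sum of terms of higher
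degree. Let $v\in H^0(V)$ be homogeneous. Since $c$ generates
$H^0(V)$, we have $v=Xc$ for a polynomial $X$ in the modes of $\W$
that is homogeneous for the degree. Then $v\equiv-Xc'\pmod N$, and
$Xc'$ is a sum of terms of degree higher than $\deg v$. Descending
induction on the degree gives $v\in N$. Thus $N=H^0(V)$.
\end{proof}

\begin{Th}\label{Th:simples}
Let $k\in\C$, and let $\lambda\in\bh^*$ have level $k$. If
$\bra\lambda,\alpha_0\che\ket\in\Z_{\ge0}$, then $H^0(L(\lambda))=0$.
Otherwise $H^0(L(\lambda))$ is irreducible and isomorphic to
$\bL(\phi_\lambda)$.
\end{Th}

\begin{proof}
Put $m=\bra\lambda,\alpha_0\che\ket$. The elements $f(1)$,
$\alpha_0\che$, $E$ form an $\mathfrak{sl}_2$-triple, so
\begin{equation}\label{eq:sl2}
 f(1)E^nv_\lambda=n(m-n+1)E^{n-1}v_\lambda\qquad(n\ge1).
\end{equation}
The vectors $E^nv_\lambda$ have the highest degree of $L(\lambda)$, so
they are killed by all elements of $\bg$ of positive degree. They are
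also killed by $\n_{0,+}$, which commutes with $E$.

Suppose that $m\in\Z_{\ge0}$. By \eqref{eq:sl2} and Subsection
\ref{sub:degree}, $E^{m+1}v_\lambda$ is killed by $\bn_+$, and hence
is zero. Since $\ad E$ is locally nilpotent on $U(\bg)$, the operator
$E$ is locally nilpotent on $L(\lambda)$. Thus $L(\lambda)_E=0$, and
$H^0(L(\lambda))=0$ by Lemma \ref{Lem:localize}.

Suppose that $m\notin\Z_{\ge0}$. By \eqref{eq:sl2},
$E^nv_\lambda\ne0$ for all $n$. A solution of $(E+1)v=v_\lambda$ would
have all the vectors $(-E)^nv_\lambda$ among its $x$-components, so
there is none. As $v_\lambda\in\Omega(L(\lambda))$, Theorem
\ref{Th:cohomology} (2) gives $[v_\lambda]\ne0$. By Theorem
\ref{Th:irreducible}, $H^0(L(\lambda))$ is irreducible.

The class $[v_\lambda]$ has the highest degree of $H^0(L(\lambda))$,
so it is killed by all modes of positive degree. For $c\in\F$, the
series $Y(c,z)\vac$ contains no negative powers of $z$. Hence
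\eqref{eq:fields} gives
\begin{gather*}
 W^{(u)}(0)[v_\lambda]=[uv_\lambda]\qquad(u\in\h^f\oplus\n_{0,+}),\\
 S(0)[v_\lambda]=\bigl((\bar\lambda|\bar\lambda+2\bar\rho)
 -2(k+h\che)\lambda(x)\bigr)[v_\lambda].
\end{gather*}
So $H^0(L(\lambda))$ is an irreducible highest weight module with
highest weight $\phi_\lambda$, that is,
$H^0(L(\lambda))\cong\bL(\phi_\lambda)$.
\end{proof}

\appendix

\section{The case of $A(1,1)$}

For $\g=\mathfrak{sl}(2|2)/\C I$, Ref.\ \cite{A} replaces $\h$ by the
Cartan subalgebra of $\mathfrak{gl}(2|2)/\C I$. The objects of
$\BGG_k$ are then modules over the corresponding extension
$\widetilde\g$ of $\bg$ by a derivation. Their restrictions to $\bg$
lie in $\cP_k$, and we have nowhere used that root spaces are
one-dimensional. So Theorem \ref{Th:cohomology} applies as it stands.

The proof of Theorem \ref{Th:simples} applies as well, once we know
that the irreducible $\widetilde\g$-module $L(\lambda)$ is irreducible
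over $\bg$. Each vector of $L(\lambda)$ is killed by all sufficiently
long products of elements of $\bn_+$. So a non-zero $\bg$-submodule
contains a vector $v\ne0$ with $\bn_+v=0$. The weight components of
$v$ are also killed by $\bn_+$, and hence $v\in\C v_\lambda$. Since
$v_\lambda$ generates $L(\lambda)$ over $\bg$, the submodule is the
whole of $L(\lambda)$.

\begin{thebibliography}{99}

\bibitem{Ad}
Adamovi\'c, D.:
{\em Realizations of simple affine vertex algebras and their modules:
the cases $\widehat{sl(2)}$ and $\widehat{osp(1,2)}$},
Comm.\ Math.\ Phys.\ 366 (2019), 1025--1067.

\bibitem{ACGY}
Adamovi\'c, D., Creutzig, T., Genra, N., Yang, J.:
{\em The vertex algebras $\mathcal R^{(p)}$ and $\mathcal V^{(p)}$},
Comm.\ Math.\ Phys.\ 383 (2021), 1207--1241.

\bibitem{A}
Arakawa, T.:
{\em Representation theory of superconformal algebras and the
Kac-Roan-Wakimoto conjecture},
Duke Math.\ J.\ 130 (2005), 435--478.

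\bibitem{ADS}
Arakawa, T., Dai, X., Song, B.:
{\em Faithful localization of vertex algebra modules},
arXiv:2610.34953.

\bibitem{BN}
Butson, D., Nair, S.:
{\em Inverse Hamiltonian reduction for affine W-algebras in type A},
arXiv:2508.18248.

\bibitem{DR}
Dhillon, G., Raskin, S.:
{\em Localization for affine $W$-algebras},
arXiv:2010.11434.

\bibitem{FFR}
Fasquel, J., Fursman, E., Ridout, D.:
{\em Reduction and inverse-reduction functors I: standard
$\mathsf{V^k}(\mathfrak{sl}_2)$-modules},
arXiv:2605.19708.

\bibitem{FF}
Feigin, B. L., Frenkel, E. V.:
{\em Quantization of the Drinfeld-Sokolov reduction},
Phys.\ Lett.\ B 246 (1990), 75--81.

\bibitem{FGZ}
Frenkel, I. B., Garland, H., Zuckerman, G. J.:
{\em Semi-infinite cohomology and string theory},
Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.\ 83 (1986), 8442--8446.

\bibitem{FLM}
Frenkel, I. B., Lepowsky, J., Meurman, A.:
{\em Vertex operator algebras and the Monster},
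Academic Press, 1988.

\bibitem{Jin}
Jin, S.:
{\em Completing the Arakawa--Moreau conjecture on maximal ideals of
affine vertex algebras},
arXiv:2607.25249.

\bibitem{J}
Joseph, A.:
{\em A preparation theorem for the prime spectrum of a semisimple Lie
algebra},
J.\ Algebra 48 (1977), 241--289.

\bibitem{K}
Kac, V. G.:
{\em Vertex algebras for beginners},
second edition, Amer.\ Math.\ Soc., 1998.

\bibitem{KRW}
Kac, V. G., Roan, S.-S., Wakimoto, M.:
{\em Quantum reduction for affine superalgebras},
Comm.\ Math.\ Phys.\ 241 (2003), 307--342.

\bibitem{KW}
Kac, V. G., Wakimoto, M.:
{\em Quantum reduction and representation theory of superconformal
algebras},
Adv.\ Math.\ 185 (2004), 400--458.

\bibitem{LL}
Lepowsky, J., Li, H.:
{\em Introduction to vertex operator algebras and their
representations},
Progr.\ Math.\ 227, Birkh\"auser, 2004.

\bibitem{LW}
Lepowsky, J., Wilson, R. L.:
{\em The structure of standard modules, I: Universal algebras and the
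Rogers-Ramanujan identities},
Invent.\ Math.\ 77 (1984), 199--290.

\bibitem{M}
Mathieu, O.:
{\em Classification of irreducible weight modules},
Ann.\ Inst.\ Fourier 50 (2000), 537--592.

\bibitem{P}
Premet, A.:
{\em Enveloping algebras of Slodowy slices and the Joseph ideal},
J.\ Eur.\ Math.\ Soc.\ 9 (2007), 487--543.

\bibitem{R}
Raskin, S.:
{\em W-algebras and Whittaker categories},
arXiv:1611.04937.

\bibitem{S}
Semikhatov, A. M.:
{\em Inverting the Hamiltonian reduction in string theory},
arXiv:hep-th/9410109.

\end{thebibliography}
\end{document}
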